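\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A gauge-free estimate for the energy density]{A gauge-free proof of the local Hardy space estimate for the energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lamm and Lin that the energy density of a small-energy critical point of a conformally invariant problem on the disk belongs to the local Hardy space $h^1(B_1)$. It applies to every antisymmetric potential that is small in $L^2$. The main step is a direct construction of Rivi\`ere's conservation law which needs no Coulomb gauge.
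\end{abstract}

\maketitle

\section{Introduction}

Let $B_1\subset\R^2$ be the unit disk and $\mathcal N\subset\R^n$ a closed submanifold. We write $E(u)=\frac12\int_{B_1}|\nabla u|^2$ for the Dirichlet energy of $u\in W^{1,2}(B_1,\mathcal N)$. Its critical points are the weakly harmonic maps, which H\'elein \cite{He} proved to be regular by means of Coulomb frames. Rivi\`ere \cite{Ri07} found that these maps, like the critical points of the other conformally invariant elliptic Lagrangians of quadratic growth, are weak solutions of a system
\begin{equation}\label{eq}
-\Delta u=\Omega\cdot\nabla u,\qquad \Omega\in L^2(B_1,so(n)\otimes\R^2).
\end{equation}
For small $\Omega$ he constructed a bounded matrix field $A$, with bounded inverse, such that
\begin{equation}\label{adj}
\dv(\nabla A-A\Omega)=0.
\end{equation}
Multiplication by $A$ turns \eqref{eq} into a conservation law, and the continuity of $u$ follows. The construction first puts $\Omega$ into Coulomb gauge, following Uhlenbeck \cite{Uh}, and then corrects the gauge by solving a coupled elliptic system. Schikorra \cite{Sc} shortened the first step by using H\'elein's minimization argument.

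Motivated by the energy convexity theorem of Colding and Minicozzi \cite{CM}, Lamm and Lin proved the following estimate on the whole disk. The space $h^1(B_1)$ is recalled in Definition \ref{defh1}.

\begin{theorem}[\cite{LL}]\label{LLthm}
Let $\mathcal N\subset\R^n$ be a closed $C^2$ submanifold with a $C^{2,1}$ metric, and let $\Lambda=\Lambda(\mathcal N)$ be a constant. There are $\varepsilon_0>0$ and $C$, depending only on $\mathcal N$, with the following property. Suppose that $u\in W^{1,2}(B_1,\mathcal N)$ solves \eqref{eq} weakly, that $E(u)\le\varepsilon_0$, and that
\begin{gather*}
\Omega^i_j=\sum_{l=1}^n\big(f^i_{jl}\nabla u^l+g^i_{jl}\nabla^\perp u^l\big),\qquad f^i_{jl}=-f^j_{il},\quad g^i_{jl}=-g^j_{il},\\
\|f\|_{L^\infty(B_1)}+\|\nabla f\|_{L^2(B_1)}+\|g\|_{L^\infty(B_1)}+\|\nabla g\|_{L^2(B_1)}\le\Lambda .
\end{gather*}
Then $|\nabla u|^2\in h^1(B_1)$ and
\[
\big\||\nabla u|^2\big\|_{h^1(B_1)}\le C\int_{B_1}|\nabla u|^2\le 2C\varepsilon_0 .
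\]
\end{theorem}

Their proof starts from both steps of Rivi\`ere's construction. It then uses Lorentz space estimates to bound a potential of $\nabla A-A\Omega$ in $L^\infty$, an oscillation estimate for the Coulomb gauge, and the Hardy space theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS}.

We give a proof that uses none of these. Apart from basic facts on Sobolev and harmonic functions, it needs Schauder's fixed point theorem, the maximal theorem in $L^2$, and Wente's lemma, whose short proof is included. The form of $\Omega$ and the target $\mathcal N$ play no role, so we prove the following stronger statement.

\begin{theorem}\label{main}
There is $\delta_0=\delta_0(n)>0$ such that every weak solution $u\in W^{1,2}(B_1,\R^n)$ of \eqref{eq} with $\|\Omega\|_{L^2(B_1)}\le\delta_0$ satisfies
\[
\big\||\nabla u|^2\big\|_{h^1(B_1)}\le C\int_{B_1}|\nabla u|^2 .
\]
The constant $C$ depends only on $n$ and on the kernel fixed in Definition \ref{defh1}.
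\end{theorem}

The new ingredient is an identity. If $A$ solves \eqref{adj} and $Y=\nabla A-A\Omega$, then the antisymmetry of $\Omega$ gives
\begin{equation}\label{key0}
\Delta(AA^T)=Y\cdot\nabla A^T+\nabla A\cdot Y^T ,
\end{equation}
and the right side is a sum of Jacobians. If $A=I$ on $\partial B_1$, Wente's lemma therefore shows that $A$ is almost orthogonal. This replaces the whole gauge construction. We have not found this argument in the literature. Its nearest relative known to us is in Rivi\`ere's work on Schr\"odinger systems \cite{Ri11}, where a matrix is bounded through its product with its transpose, by the maximum principle and after a change of gauge.

\begin{remark}
The other steps use known ideas. Equation \eqref{adj} and the div-curl system for $A\nabla u$ are due to Rivi\`ere \cite{Ri07,Ri12}. Lemma \ref{RH} is a variant of a decay estimate of Sharp and Topping \cite{ST} and is proved by the same splitting. Converting a reverse H\"older inequality into an inequality between maximal functions goes back to Gehring \cite{Ge}; see also \cite{GM}, and \cite{Mu,CLMS} for Jacobians.

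Theorem \ref{main} could also be deduced from the interior estimates of \cite{ST} by a Whitney covering. Those estimates rest on the gauge construction and on Hardy and Lorentz space theory. What we claim as new is thus the proof, rather than the greater generality.
\end{remark}

\begin{remark}
Energy convexity itself has short proofs from $\varepsilon$-regularity and Hardy's inequality \cite{LaLi,LP,LSZ}. They take the regularity theory as an input and bypass the $h^1$ estimate; the two approaches are compared in \cite[Appendix B]{LaLi}. Di Fratta \cite{DF} proves regularity for \eqref{eq} without a gauge when $u$ is bounded and $\dv\Omega\in L^q$ for some $q>1$. This condition on $\Omega$ is not available in Theorem \ref{LLthm}.
\end{remark}

Section \ref{heur} explains the idea. The matrix $A$ is constructed in Section \ref{secA}, a reverse H\"older inequality is derived in Section \ref{secRH}, and the theorems are proved in Section \ref{secproof}. Appendix \ref{app} contains Wente's lemma and the definition of $h^1(B_1)$.

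\subsection*{Notation}
We put $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl X=\partial_1X_2-\partial_2X_1$. For a pair of matrices $Y=(Y_1,Y_2)$, matrix products and transposes are taken in each component, and $Y\cdot\nabla u=Y_1\partial_1u+Y_2\partial_2u$. The norm $|\cdot|$ is the Euclidean norm of all entries, and $\fint$ denotes an average. Unless we say otherwise, $C$ depends only on $n$.

\section{Heuristic arguments and motivation}\label{heur}

This section is not used in the proofs. On an interval, the solution of $A'=A\Omega$ with $A(0)=I$ is orthogonal, because $(AA^T)'=A(\Omega+\Omega^T)A^T=0$. On the disk the system $\nabla A=A\Omega$ is overdetermined, and \eqref{adj} asks only that the defect $Y=\nabla A-A\Omega$ be divergence free. Nevertheless $\Omega$ still cancels when we differentiate $AA^T$, and only terms containing $Y$ remain. Taking a divergence gives \eqref{key0}, and Wente's lemma suggests that
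\[
\|AA^T-I\|_{L^\infty}\le C\|Y\|_{L^2}\|\nabla A\|_{L^2}\le C\|A\|_{L^\infty}^2\|\Omega\|_{L^2}^2 .
\]
To turn this a priori estimate into an existence proof we multiply $\Omega$ by a scalar cutoff depending on $A$, which preserves antisymmetry.

Once $A$ is available, $A\nabla u$ is close in $L^2$ to a harmonic field on every disk inside $B_1$. Averages of $|\nabla u|^2$ are then controlled by squares of averages of $|\nabla u|$. Since the $h^1$ norm involves only disks inside $B_1$, the maximal theorem for $|\nabla u|\in L^2$ finishes the proof.

\section{Rivi\`ere's matrix without a gauge}\label{secA}

We shall use the product rule
\begin{equation}\label{prod}
\dv(aX)=X\cdot\nabla a+a\dv X
\end{equation}
for $a\in W^{1,2}$ and $X\in L^2$ in two cases: when $\dv X=0$, and when $\dv X\in L^1$ and $a$ is bounded. In both cases it follows by mollifying $a$.

\begin{proposition}\label{propA}
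There is $\delta_1=\delta_1(n)>0$ with the following property. If $\Omega\in L^2(B_1,so(n)\otimes\R^2)$ and $\delta:=\|\Omega\|_{L^2(B_1)}\le\delta_1$, then there is $A\in I+W^{1,2}_0(B_1,\R^{n\times n})$ such that $Y=\nabla A-A\Omega$ is divergence free,
\begin{equation}\label{AY}
\|\nabla A\|_{L^2(B_1)}+\|Y\|_{L^2(B_1)}\le C\delta,
\end{equation}
and, almost everywhere in $B_1$,
\begin{equation}\label{ell}
\tfrac12|\xi|^2\le|A\xi|^2\le\tfrac32|\xi|^2\qquad\text{for all }\xi\in\R^n .
\end{equation}
\end{proposition}

\begin{proof}
For a matrix $M$ let $\rho(M)=2\sqrt n/\max\{|M|,2\sqrt n\}$. The map $M\mapsto\rho(M)M$ is continuous and bounded by $2\sqrt n$. Given $M\in L^2(B_1,\R^{n\times n})$, let $\Phi(M)\in I+W^{1,2}_0$ be the weak solution of
\[
\Delta\Phi(M)=\dv\big(\rho(M)M\Omega\big).
\]
Testing with $\Phi(M)-I$ gives
\[
\|\nabla\Phi(M)\|_{L^2}\le\|\rho(M)M\Omega\|_{L^2}\le2\sqrt n\,\delta .
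\]
Hence the range of $\Phi$ is relatively compact in $L^2$, by Rellich's theorem. By dominated convergence, $M\mapsto\rho(M)M\Omega$ is continuous from $L^2$ to $L^2$, and so is $\Phi$. Schauder's theorem \cite[Corollary 11.2]{GT} states that a continuous self-map of a Banach space with relatively compact range has a fixed point. Let $A=\Phi(A)$, and put
\[
\widetilde\Omega=\rho(A)\Omega,\qquad Y=\nabla A-A\widetilde\Omega .
\]
Then $\widetilde\Omega$ is antisymmetric, $\dv Y=0$, and \eqref{AY} holds.

Products of $W^{1,2}_0$ functions lie in $W^{1,1}_0$, so $AA^T-I\in W^{1,1}_0$. By antisymmetry,
\[
\nabla(AA^T)=(Y+A\widetilde\Omega)A^T+A(Y^T-\widetilde\Omega A^T)=YA^T+AY^T .
\]
Taking the divergence and using \eqref{prod}, we find
\[
\Delta(AA^T-I)^i_j=\sum_{k=1}^n\big(Y^i_k\cdot\nabla A^j_k+Y^j_k\cdot\nabla A^i_k\big).
\]
Each vector field $Y^i_k$ is divergence free. Thus Lemma \ref{wente} and \eqref{AY} give
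\[
\|AA^T-I\|_{L^\infty}\le C\delta^2\le\tfrac12
\]
if $\delta_1$ is small. The eigenvalues of $AA^T$, which are those of $A^TA$, then lie in $[\frac12,\frac32]$. This proves \eqref{ell}. It also gives $|A|^2=\tr(AA^T)<4n$, so $\rho(A)=1$ and $\widetilde\Omega=\Omega$ almost everywhere.
\end{proof}

\section{Jacobian structure and a reverse H\"older inequality}\label{secRH}

\begin{lemma}\label{RH}
There is $\delta_0=\delta_0(n)>0$ such that, if $u\in W^{1,2}(B_1,\R^n)$ solves \eqref{eq} weakly and $\|\Omega\|_{L^2(B_1)}\le\delta_0$, then
\begin{equation}\label{rh}
\fint_{B_r(x)}|\nabla u|^2\le\frac12\fint_{B_{2r}(x)}|\nabla u|^2+C\Big(\fint_{B_{2r}(x)}|\nabla u|\Big)^2
\end{equation}
whenever $B_{2r}(x)\subset B_1$.
\end{lemma}

\begin{proof}
Take $\delta_0\le\delta_1$, and let $A$ and $Y$ be given by Proposition \ref{propA}. Since $A$ is bounded and $\Delta u\in L^1$, \eqref{prod} and \eqref{eq} give
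\begin{align*}
\dv(A\nabla u)&=(\nabla A-A\Omega)\cdot\nabla u=Y\cdot\nabla u,\\
\curl(A\nabla u)&=-\dv(A\nabla^\perp u)=\nabla^\perp A\cdot\nabla u .
\end{align*}
Write $D=B_{2r}(x)$. Both $Y$ and $\nabla^\perp A$ are divergence free. By Lemma \ref{wente} and \eqref{AY} there are $p,q\in W^{1,2}_0(D,\R^n)$ with $\Delta p=Y\cdot\nabla u$ and $\Delta q=\nabla^\perp A\cdot\nabla u$, and $Z=\nabla p+\nabla^\perp q$ satisfies
\begin{equation}\label{Z}
\fint_D|Z|^2\le C\delta_0^2\fint_D|\nabla u|^2 .
\end{equation}
The field $H=A\nabla u-Z$ has zero divergence and zero curl in $D$, so its entries are harmonic. By the mean value property and \eqref{ell},
\[
\sup_{B_r(x)}|H|\le4\fint_D|H|\le8\fint_D|\nabla u|+4\Big(\fint_D|Z|^2\Big)^{1/2}.
\]
Also $|\nabla u|^2\le2|A\nabla u|^2\le4|H|^2+4|Z|^2$ by \eqref{ell}. Averaging this over $B_r(x)$ gives
\[
\fint_{B_r(x)}|\nabla u|^2\le C\Big(\fint_D|\nabla u|\Big)^2+C\fint_D|Z|^2 .
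\]
For $\delta_0$ small, \eqref{rh} follows from \eqref{Z}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{LLthm}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta_0$ be as in Lemma \ref{RH}. Choose $\sigma\in(0,1)$ such that the kernel $\phi$ of Definition \ref{defh1} is supported in $B_\sigma$. For $x\in B_1$ put
\[
R(x)=\sigma(1-|x|),\qquad e(x,r)=\fint_{B_r(x)}|\nabla u|^2,\qquad S(x)=\sup_{0<r\le R(x)}e(x,r).
\]
For $0<t<1-|x|$ we have $|\phi_t*|\nabla u|^2|(x)\le\pi\|\phi\|_{L^\infty}e(x,\sigma t)$. It is therefore enough to bound $\int_{B_1}S$.

Let $\mathcal M$ be the centered Hardy--Littlewood maximal function of $|\nabla u|$, extended by zero outside $B_1$. If $r\le R(x)/2$, then Lemma \ref{RH} gives $e(x,r)\le\frac12S(x)+C\mathcal M(x)^2$. If $R(x)/2<r\le R(x)$, then $e(x,r)\le4e(x,R(x))$. At every Lebesgue point of $|\nabla u|^2$ the supremum $S(x)$ is finite, so the term $\frac12S(x)$ can be absorbed. Hence
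\begin{equation}\label{S}
S(x)\le C\mathcal M(x)^2+8\,e(x,R(x))\qquad\text{for a.e. }x\in B_1 .
\end{equation}

The maximal theorem \cite[Chapter I, Theorem 1]{St} gives $\int_{\R^2}\mathcal M^2\le C\int_{B_1}|\nabla u|^2$. For the last term in \eqref{S}, note that $R$ is $\sigma$-Lipschitz. Thus $|x-y|<R(x)$ implies $(1-\sigma)R(x)\le R(y)\le2R(x)$. For fixed $y$, all such $x$ lie in the disk of radius $R(y)/(1-\sigma)$ about $y$ and satisfy $R(x)^{-2}\le4R(y)^{-2}$. By Fubini's theorem,
\begin{align*}
\int_{B_1}e(x,R(x))\,dx
&=\int_{B_1}|\nabla u(y)|^2\int_{\{x\in B_1:\,|x-y|<R(x)\}}\frac{dx}{\pi R(x)^2}\,dy\\
&\le\frac4{(1-\sigma)^2}\int_{B_1}|\nabla u|^2 .
\end{align*}
Integrating \eqref{S} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLthm}]
The hypotheses give $|\Omega|\le C\Lambda|\nabla u|$, so $\|\Omega\|_{L^2(B_1)}^2\le C\Lambda^2\varepsilon_0$. Choose $\varepsilon_0$ so that this is at most $\delta_0^2$, and apply Theorem \ref{main}.
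\end{proof}

The consequences drawn from Theorem \ref{LLthm} in \cite{LL}, for critical points of conformally invariant Lagrangians and for energy convexity, now follow as they do there.

\appendix

\section{Wente's lemma and the local Hardy space}\label{app}

\subsection{Wente's lemma}
We need only the Dirichlet case. The proof below is the classical one; see \cite{BC} and \cite[Chapter 3]{He}.

\begin{lemma}[\cite{We,BC}]\label{wente}
Let $D\subset\R^2$ be a disk, $a\in W^{1,2}(D)$, and $X\in L^2(D,\R^2)$ with $\dv X=0$. The equation $\Delta w=X\cdot\nabla a$ has exactly one distributional solution $w\in W^{1,1}_0(D)$. It belongs to $L^\infty\cap W^{1,2}_0(D)$ and satisfies
\[
\|w\|_{L^\infty(D)}+\|\nabla w\|_{L^2(D)}\le\|X\|_{L^2(D)}\|\nabla a\|_{L^2(D)} .
\]
\end{lemma}

\begin{proof}
By translation and scaling we may take $D=B_1$. Write $X=\nabla^\perp b$ with $b\in W^{1,2}(B_1)$, so that $X\cdot\nabla a\,dx=db\wedge da$. Put $K=\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}$.

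Suppose first that $a$ and $b$ are smooth on $\overline{B_1}$, and let $w$ be the classical solution. In polar coordinates, Stokes' theorem gives
\[
m(r):=\int_{B_r}db\wedge da=\int_0^{2\pi}\big(b-\bar b(r)\big)\,\partial_\theta a\,d\theta ,
\]
where $\bar b(r)$ is the mean of $b$ on $\partial B_r$. By Wirtinger's inequality, $|m(r)|\le\|\partial_\theta a(r,\cdot)\|_{L^2(0,2\pi)}\|\partial_\theta b(r,\cdot)\|_{L^2(0,2\pi)}$. Green's formula and the Cauchy--Schwarz inequality then give
\[
2\pi|w(0)|=\Big|\int_0^1m'(r)\log r\,dr\Big|=\Big|\int_0^1m(r)\,\frac{dr}r\Big|\le K .
\]
The Dirichlet problem and the number $K$ are invariant under conformal automorphisms of the disk. Hence $\|w\|_{L^\infty}\le K/2\pi$, and $\|\nabla w\|_{L^2}^2=-\int w\Delta w\le K^2/2\pi$. This proves the estimate for smooth data. Since $w$ is bilinear in $(a,b)$, existence and the estimate extend by density.

For uniqueness, let $v\in W^{1,1}_0(B_1)$ be harmonic. Then $\int_0^{2\pi}|v(r,\theta)|\,d\theta$ is nondecreasing in $r$, because $|v|$ is subharmonic. It is also at most $r^{-1}\int_{B_1\setminus B_r}|\nabla v|$, which tends to zero as $r\to1$. So $v=0$.
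\end{proof}

\subsection{The local Hardy space}
We use the same definition as \cite{LL}.

\begin{definition}[\cite{Mi}]\label{defh1}
Fix $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, and put $\phi_t(x)=t^{-2}\phi(x/t)$. The space $h^1(B_1)$ consists of the functions $F\in L^1_{\rm loc}(B_1)$ for which
\[
\|F\|_{h^1(B_1)}=\int_{B_1}\ \sup_{0<t<1-|x|}|\phi_t*F|(x)\,dx
\]
is finite.
\end{definition}

\begin{thebibliography}{CLMS93}

\bibitem[BC84]{BC} H. Brezis and J.-M. Coron, Multiple solutions of $H$-systems and Rellich's conjecture, Comm. Pure Appl. Math. 37 (1984), 149--187.

\bibitem[CLMS93]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993), 247--286.

\bibitem[CM08]{CM} T. H. Colding and W. P. Minicozzi II, Width and finite extinction time of Ricci flow, Geom. Topol. 12 (2008), 2537--2586.

\bibitem[DF26]{DF} G. Di Fratta, A classical elliptic regularity approach to almost harmonic maps and related systems, arXiv:2606.22468.

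\bibitem[Ge73]{Ge} F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, Acta Math. 130 (1973), 265--277.

\bibitem[GM79]{GM} M. Giaquinta and G. Modica, Regularity results for some classes of higher order non linear elliptic systems, J. Reine Angew. Math. 311/312 (1979), 145--169.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[He02]{He} F. H\'elein, \textit{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem[LL13]{LL} T. Lamm and L. Lin, Estimates for the energy density of critical points of a class of conformally invariant variational problems, Adv. Calc. Var. 6 (2013), 391--413; arXiv:1202.5758.

\bibitem[LaL18]{LaLi} P. Laurain and L. Lin, Energy convexity of intrinsic bi-harmonic maps and applications I: spherical target, arXiv:1805.09428.

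\bibitem[LP18]{LP} P. Laurain and R. Petrides, Existence of min-max free boundary disks realising the width of a manifold, arXiv:1806.04665.

\bibitem[LSZ18]{LSZ} L. Lin, A. Sun and X. Zhou, Min-max minimal disks with free boundary in Riemannian manifolds, arXiv:1806.04664.

\bibitem[Mi90]{Mi} A. Miyachi, $H^p$ spaces over open subsets of $\R^n$, Studia Math. 95 (1990), 205--228.

\bibitem[Mu90]{Mu} S. M\"uller, Higher integrability of determinants and weak convergence in $L^1$, J. Reine Angew. Math. 412 (1990), 20--34.

\bibitem[Ri07]{Ri07} T. Rivi\`ere, Conservation laws for conformally invariant variational problems, Invent. Math. 168 (2007), 1--22.

\bibitem[Ri11]{Ri11} T. Rivi\`ere, Sub-criticality of Schr\"odinger systems with antisymmetric potentials, J. Math. Pures Appl. 95 (2011), 260--276.

\bibitem[Ri12]{Ri12} T. Rivi\`ere, Conformally invariant variational problems, lecture notes, arXiv:1206.2116.

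\bibitem[Sc10]{Sc} A. Schikorra, A remark on gauge transformations and the moving frame method, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 503--515.

\bibitem[ST13]{ST} B. Sharp and P. Topping, Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness, Trans. Amer. Math. Soc. 365 (2013), 2317--2339.

\bibitem[St70]{St} E. M. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Uh82]{Uh} K. Uhlenbeck, Connections with $L^p$ bounds on curvature, Comm. Math. Phys. 83 (1982), 31--42.

\bibitem[We69]{We} H. C. Wente, An existence theorem for surfaces of constant mean curvature, J. Math. Anal. Appl. 26 (1969), 318--344.

\end{thebibliography}

\end{document}
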